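\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\must}{\texttt{\#}}
\newcommand{\jok}{\texttt{\_}}
\newcommand{\tra}{\texttt{@}}

\title{Subset seed automata by copying states,\\ with an application to seed sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kucherov, No\'e and Roytberg showed that a subset seed with $w$ must-match letters and $r$ other letters has an automaton with at most $(w+1)2^r$ states, whatever the alignment alphabet, and that this automaton can be built in time proportional to its size. The sensitivity of a subset seed can therefore be computed as efficiently as that of a spaced seed. We give a short proof. The automaton is grown one seed letter at a time, by copying some of its states. Its size is controlled by two numbers, which do not increase at a must-match letter and whose maximum at most doubles at any other letter. The proof needs no description of the states, and the algorithm needs no failure function and no preprocessing.
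\end{abstract}

\section{Introduction}

Similarity search programs examine a pair of sequence regions only if their alignment contains a prescribed short pattern, called a {\em seed}. Spaced seeds \cite{BK03,MTL02} constrain some positions of the pattern to be matches and leave the others free. To choose a good seed, one has to compute the {\em sensitivity} of many candidates, that is, the probability that each of them detects a random alignment. Dynamic programming algorithms for this task were given for Bernoulli models \cite{KLMT04}, Markov models \cite{BKS03} and hidden Markov models \cite{BBV04}.

Kucherov, No\'e and Roytberg \cite{KNR06} brought these algorithms into one framework, in which the running time is governed by the size of a deterministic finite automaton (DFA) for the seed. They applied it to {\em subset seeds}, where each position specifies a set of admissible letters of an alignment alphabet $\A$. For a seed with $w$ must-match positions and $r$ other positions, the Aho-Corasick automaton \cite{AC75} can have more than $|\A|^r$ states. The main result of \cite{KNR06} is that $(w+1)2^r$ states suffice, and that the automaton can be built in constant time per transition.

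The proof in \cite{KNR06} describes each state as a pair $\langle X,t\rangle$, made of a set of seed positions and the length of a run of matches. It gives formulas for the transitions, which must preserve an invariant, and counts the pairs according to $\max X$. The fast construction is a separate argument. It uses an encoding of the pairs, four precomputed tables, a breadth-first traversal, and a lemma saying that reachability is preserved when $\max X$ is deleted. The later version \cite{KNR07}, which is the work closest to ours, keeps this plan. It replaces the encoding by a failure function and a reverse failure function, and allows $\OO(|\A|(w+r)^2)$ preprocessing time.

In this paper, we derive all these results from one operation, which turns a DFA for a language $L$ into a DFA for $Lb$, where $b$ is a set of letters. The operation redirects certain transitions to fresh copies of their targets. Its correctness is a short induction, and carrying it out literally is the linear-time algorithm. To bound the number of states, we follow only the number of final states and the number of states that a mismatch can enter.

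Several ingredients are known. For an ordinary word, our operation is the classical on-line construction of the string-matching automaton (see \cite{CH97}), and in general it is a special case of the textbook DFA for a concatenation. The automata it produces are those whose states are the bit vectors of the Shift-And algorithm \cite{BYG92}. Marschall \cite{Mar11} proved that they are minimal for recognizing the words that end with an occurrence of the pattern. Char and Lladser \cite{Char18,CL20} gave a direct construction of these minimal automata and studied their growth for random patterns. The idea that few states are possible just after a mismatch comes from \cite{KNR06}. Our contribution is the proof, in particular the induction of Lemma~\ref{lem:size}, which exploits this idea without ever saying what the states are. None of the cited results is used in the argument.

\section{General Framework}
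\label{sec:framework}

This section recalls the setting of \cite{KNR06}. Its one lemma is standard dynamic programming, and is proved here to keep the paper self-contained. Arithmetic operations, table accesses and tests of whether a letter belongs to a set are counted at unit cost.

\subsection{Target Alignments and Their Probabilities}

An alignment is a word over a finite alphabet $\A$. The {\em target alignments} form a finite language $L_T$, given by an acyclic DFA $T$ with state set $Q_T$. Acyclic automata have partial transition functions. All other DFAs in this paper are complete.

A {\em probability transducer} $G$ consists of a finite state set $Q_G$, an initial state $g_0$, and weights $\rho(g,a,g')\geq 0$ with $\sum_{a,g'}\rho(g,a,g')=1$ for every $g\in Q_G$. It is {\em deterministic} if, for each $g$ and $a$, at most one $g'$ has positive weight. Let $\PP_g(u)$ be the sum, over all paths from $g$ labeled $u$, of the product of the weights along the path. Equivalently,
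\begin{equation}\label{eq:prob}
\PP_g(\varepsilon)=1,\qquad \PP_g(au)=\sum_{g'\in Q_G}\rho(g,a,g')\,\PP_{g'}(u).
\end{equation}
For a finite language $L$, put $\PP_G(L)=\sum_{u\in L}\PP_{g_0}(u)$. We assume $\PP_G(L_T)>0$. If $L_\pi$ is the set of alignments matched by a seed $\pi$, the {\em sensitivity} of $\pi$ is $\PP_G(L_T\cap L_\pi)/\PP_G(L_T)$.

\subsection{Computing Seed Sensitivity}

\begin{lemma}\label{lem:dp}
Let $K$ be an acyclic DFA with state set $Q_K$ that recognizes $L$. Then $\PP_G(L)$ can be computed in time $\OO(|Q_G|^2|Q_K||\A|)$ and working space $\OO(|Q_G||Q_K|)$. For deterministic $G$, the time is $\OO(|Q_G||Q_K||\A|)$.
\end{lemma}

\begin{proof}
Let $H(k,g)$ be the sum of $\PP_g(u)$ over the words $u$ accepted from the state $k$ of $K$. We need its value at the two initial states. Grouping the nonempty words by their first letter and using (\ref{eq:prob}), we get
\[
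H(k,g)=[k\mbox{ is final}]+\sum_{a}\sum_{g'}\rho(g,a,g')\,H(\psi_K(k,a),g'),
\]
where $a$ runs over the letters for which the transition $\psi_K(k,a)$ is defined. Evaluate these $|Q_K||Q_G|$ numbers in reverse topological order of $k$. Each sum has at most $|\A||Q_G|$ terms, and at most $|\A|$ nonzero terms if $G$ is deterministic.
\end{proof}

Suppose that $L_\pi$ is recognized by a DFA with $N$ states. Its product with $T$ is acyclic, has $N|Q_T|$ states and recognizes $L_T\cap L_\pi$. Lemma~\ref{lem:dp}, applied to this product and to $T$, gives the sensitivity. It remains to find a small DFA for $L_\pi$ quickly.

\section{Subset seeds}
\label{sec:subset}

\subsection{Definition}

The alphabet $\A$ has a distinguished letter $\one$, the {\em match}. Its other letters are {\em mismatches}. A {\em subset seed} of span $m\geq1$ is a sequence $\pi=\pi_1\ldots\pi_m$ of subsets of $\A$, each containing $\one$. We write $\must$ for the must-match letter $\{\one\}$ and $\jok$ for the joker $\A$. The number of letters $\must$ in $\pi$ is denoted $w$, and $r=m-w$. Reading juxtaposition as concatenation of languages, put
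\[
L_j=\A^*\pi_1\cdots\pi_j\quad(0\leq j\leq m),\qquad L_\pi=L_m\A^*.
\]
Thus $L_j$ consists of the alignments that end with an occurrence of the first $j$ seed letters, and $L_\pi$ of those {\em matched} by $\pi$.

The following theorem collects the results of \cite{KNR06} on subset seeds.

\begin{theorem}\label{thm:main}
For every subset seed $\pi$, the language $L_\pi$ is recognized by a DFA $M_\pi$ whose number $N$ of states has the following properties.
\begin{itemize}
\item[(i)] $N\leq(w+1)2^r$. If $\pi_1=\must$, there are at most $w2^r$ non-final states and one final state.
\item[(ii)] If $|\A|\geq2$ and $\pi=\must\,\jok^{\,r}\must$, then $M_\pi$ is minimal.
\item[(iii)] The transition table of $M_\pi$ can be built from $\pi$ in time $\OO(N|\A|)$.
\item[(iv)] All states are reachable, and $N$ is at most the number of states of the Aho-Corasick automaton of $\pi$.
\end{itemize}
Consequently, the sensitivity of $\pi$ can be computed in time $\OO((w+1)2^r|Q_T||Q_G|^2|\A|)$, using space $\OO((w+1)2^r|Q_T||Q_G|)$ besides the transition tables. One factor $|Q_G|$ disappears from the time bound if $G$ is deterministic.
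\end{theorem}

The consequence follows from (i), (iii) and Section~\ref{sec:framework}. Parts (i)--(iv) are proved in Lemmas~\ref{lem:size}--\ref{lem:ac}, in this order.

\subsection{Subset Seed Automaton}

\begin{definition}\label{def:step}
Let $M$ be a DFA with initial state $q_0$, set of final states $F$ and transition function $\psi$, and let $b\subseteq\A$. The DFA $M\cdot b$ is obtained as follows.
\begin{enumerate}
\item For each state $q$ of the set $\psi(F,b)=\{\psi(p,a)\mid p\in F,\ a\in b\}$, create one new state $q'$, the {\em copy} of $q$.
\item For all $p\in F$ and $a\in b$, redirect the transition that leaves $p$ by $a$ from its target to the copy of that target.
\item After this, give each copy $q'$ the same outgoing transitions as $q$.
\end{enumerate}
The initial state is still $q_0$. The final states are exactly the copies.
\end{definition}

\begin{lemma}\label{lem:step}
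Suppose that $M$ recognizes $L$ and that a word $u$ leads $M$ to the state $q$. Then $u$ leads $M\cdot b$ to $q'$ if $u\in Lb$, and to $q$ otherwise. In particular, $M\cdot b$ recognizes $Lb$.
\end{lemma}

\begin{proof}
This holds for the empty word. Suppose that $u$ leads $M$ to $p$, and leads $M\cdot b$ to $p$ or $p'$. These two states have the same outgoing transitions. So a further letter $a$ takes $M\cdot b$ to $\psi(p,a)$ or to its copy. It goes to the copy exactly when $p\in F$ and $a\in b$, that is, when $ua\in Lb$.
\end{proof}

Let $M_0$ be the one-state DFA for $\A^*$, and put $M_j=M_{j-1}\cdot\pi_j$. By Lemma~\ref{lem:step}, $M_j$ recognizes $L_j$. Let $F_j$ be its set of final states. For $j\geq1$ these are the states created at step $j$, so the state set of $M_m$ is the disjoint union of $F_0,\ldots,F_m$.

We define $M_\pi$ by merging $F_m$ into one final state $q_f$ of $M_m$, with a loop on every letter. This automaton accepts a word exactly when some prefix of it is in $L_m$. Hence it recognizes $L_\pi$.

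\begin{example}
Take $\A=\{\one,\hh,\zero\}$, $\tra=\{\one,\hh\}$ and $\pi=\must\,\jok\,\tra\,\must$. The first step copies $q_0$. The second copies the two successors of $q_1$. The third copies the four states entered from $q_2$ and $q_3$ by $\one$ or $\hh$. The last step sends the $\one$-transitions of these four copies to $q_f$. The resulting table is:
\[
\begin{array}{r|c|c|cc|cccc}
 & F_0 & F_1 & \multicolumn{2}{c|}{F_2} & \multicolumn{4}{c}{F_3}\\
\mbox{state} & q_0&q_1&q_2&q_3&q_4&q_5&q_6&q_7\\
\mbox{copy of} & &q_0&q_1&q_0&q_2&q_3&q_1&q_0\\ \hline
\one & q_1&q_2&q_4&q_6&q_f&q_f&q_f&q_f\\
\hh  & q_0&q_3&q_5&q_7&q_5&q_7&q_3&q_0\\
\zero& q_0&q_3&q_3&q_0&q_3&q_0&q_3&q_0
\end{array}
\]
\end{example}

\begin{lemma}\label{lem:size}
Let $r_j$ be the number of letters other than $\must$ among $\pi_1,\ldots,\pi_j$. Then $|F_j|\leq2^{r_j}$. Hence $N\leq(w+1)2^r$, and $N\leq w2^r+1$ if $\pi_1=\must$.
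\end{lemma}

\begin{proof}
Let $E_j$ be the set of states of $M_j$ that are entered by some mismatch transition. We show by induction that $|F_j|$ and $|E_j|$ are both at most $2^{r_j}$. This is clear for the one-state automaton $M_0$.

At step $j$, we copy the targets of the transitions that leave $F_{j-1}$ by a letter of $\pi_j$. The letter $\one$ gives at most $|F_{j-1}|$ targets, and the targets of all mismatches lie in $E_{j-1}$. Also, every state of $E_j$ is a state of $E_{j-1}$ or the copy of one. Therefore
\[
|F_j|\leq|F_{j-1}|+|E_{j-1}|,\qquad |E_j|\leq2|E_{j-1}|.
\]
If $\pi_j=\must$, no mismatch transition is redirected, and so
\[
|F_j|\leq|F_{j-1}|,\qquad |E_j|\leq|E_{j-1}|.
\]
This completes the induction.

Now $N=1+\sum_{j=1}^m|F_{j-1}|\leq1+\sum_{j=1}^m2^{r_{j-1}}$. In the last sum, the $r$ indices with $\pi_j\neq\must$ contribute $1+2+\cdots+2^{r-1}=2^r-1$. Each of the other $w$ indices contributes at most $2^r$, and one of them contributes only $1$ if $\pi_1=\must$.
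\end{proof}

The second bound is attained for every $r$. In particular, the figure $w2^r$ quoted in \cite{KNR06} for seeds starting with $\must$ has to be read as a count of non-final states.

\begin{lemma}\label{lem:opt}
Let $\A$ contain a mismatch $\zero$, and let $\pi=\must\,\jok^{\,r}\must$. Every DFA for $L_\pi$ has at least $2^{r+1}+1$ states. Hence $M_\pi$ is minimal.
\end{lemma}

\begin{proof}
Let $u\in\{\zero,\one\}^{r+1}$ and $1\leq i\leq r+1$. An occurrence of $\pi$ in $u\,\zero^{i-1}\one$ ends with a $\one$ lying beyond $u$, so it ends at the last position and starts at position $i$. This word is thus matched if and only if $u_i=\one$. It follows that the $2^{r+1}$ words $u$ lead to distinct states. These states are non-final, since $u$ is shorter than $\pi$, and a final state is also needed. Lemma~\ref{lem:size} with $w=2$ gives the matching upper bound.
\end{proof}

\begin{lemma}\label{lem:time}
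The transition table of $M_\pi$ can be built in time $\OO(N|\A|)$.
\end{lemma}

\begin{proof}
Apply Definition~\ref{def:step} in place, for $j=1,\ldots,m-1$. Each state keeps a pointer to its latest copy, marked with the step number. At step $j$, scan the transitions that leave $F_{j-1}$. Redirect those labeled in $\pi_j$, first creating the copy of the target if it has none from this step. Then fill in the transitions of the copies. This takes time $\OO((|F_{j-1}|+|F_j|)|\A|)$. At step $m$, redirect straight to $q_f$, in time $\OO(|F_{m-1}||\A|)$. The total is $\OO(N|\A|)$.
\end{proof}

The pointer to the latest copy plays the role of the reverse failure function of \cite{KNR07}.

\section{Size of the automaton}

We now compare $M_\pi$ with the earlier seed automata. The Aho-Corasick automaton of $\pi$ has one non-final state for each word of $\pi_1\cdots\pi_j$, $0\leq j<m$, and at least one final state. Part (iv) of the theorem therefore follows from the next lemma, together with the fact that $\one^m$ leads to $q_f$.

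\begin{lemma}\label{lem:ac}
For $0\leq j<m$, each state of $F_j$ is reached in $M_\pi$ by a word of $\pi_1\cdots\pi_j$.
\end{lemma}

\begin{proof}
We first prove this in $M_j$, by induction, starting from the empty word. For $j\geq1$, a state of $F_j$ is the copy of the target of a transition of $M_{j-1}$ that leaves some $p\in F_{j-1}$ by some $a\in\pi_j$. If $v\in\pi_1\cdots\pi_{j-1}$ leads $M_{j-1}$ to $p$, then $va$ leads $M_j$ to this copy, by Lemma~\ref{lem:step}. A word of length at most $j$ lies in no $L_i$ with $i>j$. So, by the same lemma, the later steps do not change its path.
\end{proof}

The automaton $M_\pi$ is also never larger than the automaton $S_\pi$ of \cite{KNR06}, and it coincides with the reachable part of $S_\pi$ when $\pi_1=\must$. This is not needed for Theorem~\ref{thm:main}, and we check it in Appendix~\ref{app:S}. We also show there that our proofs cover $S_\pi$ itself for every seed.

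\section{Discussion}

We obtained the subset seed automaton, its size bound and its linear-time construction from a single copying step. The proof of Lemma~\ref{lem:size} shows why the alphabet does not matter. However many mismatch letters there are, their transitions all end in one set $E_j$, and a step copies each state of this set at most once.

Lemmas~\ref{lem:step} and~\ref{lem:time} never use the letter $\one$. The same linear-time construction thus applies to any pattern made of nonempty sets of letters, such as an IUPAC motif, although the bound of Lemma~\ref{lem:size} is specific to subset seeds. Since $M_j$ depends only on the first $j$ seed letters, an exhaustive seed design can also share the work among candidates with a common prefix.

\appendix
\section{Relation to the automaton $S_\pi$}
\label{app:S}

Write a word $u\notin L_\pi$ as $v\one^t$, with $t$ as large as possible. The state of $S_\pi$ after $u$ is the pair $\langle X,t\rangle$, where $X=\{x\geq1\mid v\in L_x\}$. Matched words lead to a single final state.

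By Lemma~\ref{lem:step}, knowing the state of $M_j$ after $u$ is the same as knowing the state of $M_{j-1}$ and whether $u\in L_j$. So the state of $M_\pi$ determines, and is determined by, the set $D=\{j\mid u\in L_j\}$. Since every seed letter contains $\one$,
\[
D=\{0,\ldots,t\}\cup\{x+t\mid x\in X\}.
\]
Hence $M_\pi$ is a quotient of the reachable part of $S_\pi$. If $\pi_1=\must$, then $1\notin X$, so $t+1$ is the least positive integer missing from $D$. In this case $D$ determines $\langle X,t\rangle$, and the quotient map is an isomorphism.

To obtain the reachable part of $S_\pi$ for an arbitrary seed, make one change at step $j$. The $\one$-transition that leaves the state reached by $\one^{j-1}$ receives a private copy of its target, while the other redirected transitions share copies as before. By induction on $j$, this private copy is reached after step $j$ exactly by the words ending in $\one^j$. The state after $u$ now records exactly $D$ and $t$, which is equivalent to $\langle X,t\rangle$.

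The proofs of Lemmas~\ref{lem:step}--\ref{lem:ac} apply to this variant, with ``a copy'' in place of ``the copy''. In particular, the count in Lemma~\ref{lem:size} is unaffected: the letter $\one$ still accounts for at most $|F_{j-1}|$ new states, and the mismatch transitions still use at most one copy of each state.

\end{document}
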